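\documentclass[pre,preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\rr}{\mathbf{r}}

\begin{document}

\title{Diffusive expansion of a Bose gas in a 3D random potential\\
to all orders in the repulsive interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the long-time behavior of a repulsive Bose gas expanding in a
weak three-dimensional random potential, without expanding in the
interaction. We use the diffusive kinetic equation with both the mean field
and the Bose collision integral. For every regular solution whose occupation
numbers stay bounded, we prove that the total number of collisions is finite,
that the energy distribution freezes, and that the density converges to a
self-similar superposition of Gaussians. Without collisions, the mean
diffusion coefficient increases monotonically, and its limit obeys two-sided
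bounds valid at any coupling. We also compute the frozen distribution to first
order and find that it cannot be described by a single renormalized diffusion
coefficient.
\end{abstract}

\maketitle

\section{Introduction}

Releasing a Bose-Einstein condensate (BEC) into an optical speckle is a
standard way of probing wave transport in disorder \cite{review,Jendrzejewski}.
In three dimensions (3D) and for weak disorder, most atoms diffuse. If they do
not interact, each keeps its energy, and the average density is a
superposition of Gaussians that decays as $t^{-3/2}$ \cite{Shapiro,Skipetrov}.
Cherroret and Skipetrov \cite{CS} calculated a first-order interaction
correction to this law. They concluded that interactions renormalize the
diffusion coefficient, and left higher orders open. Schwiete and Finkel'stein
\cite{SF10} then derived a nonlinear kinetic equation in 2D. Cherroret and
Wellens \cite{CW} extended it to any dimension, and interatomic collisions were
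included in Refs.~\cite{SF13a,SF13b}. Related equations had appeared for
nonlinear waves in random media \cite{FJP} and, as the spherical harmonics
expansion model, for semiconductors \cite{BAD}. In 2D the kinetic equation
has an exact consequence: the mean square radius grows linearly, with the
diffusion coefficient taken at the total energy per atom
\cite{SF10,SF13a,SF13b}. The argument fails in 3D \cite{SF13a}, and the 3D
scenario was posed as an open question in Ref.~\cite{CW}. A study of the
Anderson transition indicated that weak interactions hardly affect its
diffusive side \cite{CVGD}, but we know of no derivation of the 3D long-time
law beyond perturbation theory.

In this paper we give such a derivation, for the full kinetic equation of
Ref.~\cite{SF13b} and for arbitrary strengths of the repulsive mean field and
of the collisions. One expects interactions to die out, because $t^{-3/2}$ is
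integrable in time. That reasoning assumes the decay it should establish, since
the nonlinear dynamics could maintain or recreate dense regions. We avoid the
assumption by using two exact tools: an identity showing that the mean field
always increases the mean diffusion coefficient, and a truncated entropy whose
total production is finite. The hypotheses that we do need are stated in
section~\ref{kinetic}.

\section{Kinetic treatment}\label{kinetic}

We take bosons of mass $m$, with scattering length $a>0$ and coupling
$g=4\pi\hbar^2a/m$, in a white-noise potential of mean free path $\ell$. The
diffusion coefficient at kinetic energy $\epsilon$ is
$D_\epsilon=(\ell/3)\sqrt{2\epsilon/m}$. Let $\mu=\hbar^2k_\mu^2/2m$ be a
typical energy, with $k_\mu\ell\gg1$, and let $\nu_\mu=mk_\mu/2\pi^2\hbar^2$ be
the density of states at that energy. We measure energies in units of $\mu$,
densities in units of $\mu\nu_\mu$, lengths in an arbitrary unit $L$, and times
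in units of $L^2/D_\mu$. Then $D_\epsilon=\sqrt\epsilon$.

The disorder-averaged occupation number $f(\rr,\epsilon,t)\ge0$ obeys
[Ref.~\cite{SF13b}, Eqs.~(8)--(12) and (17)]
\begin{equation}\label{kin}
\sqrt\epsilon\,\partial_tf=\tn\cdot(\epsilon\,\tn f)+\gamma\,Q[f],
\qquad \tn=\nabla-(\nabla U)\,\partial_\epsilon .
\end{equation}
Here $n=\int_0^\infty d\epsilon\,\sqrt\epsilon f$ is the average density,
$U=\lambda n$ is the mean field, and $\lambda=2g\nu_\mu$. The constant
$\gamma\propto g^2/\ell$ multiplies the collision integral
\begin{eqnarray}
Q[f](\epsilon_1)&=&\int d\epsilon_2\,d\epsilon_3\,d\epsilon_4\,
\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\,\min_i\sqrt{\epsilon_i}
\nonumber\\
&&\times\left[f_3f_4(1+f_1)(1+f_2)-f_1f_2(1+f_3)(1+f_4)\right],
\end{eqnarray}
where $f_i=f(\epsilon_i)$. Its cubic terms are those generated by the
Gross-Pitaevskii equation \cite{SF13a}. Setting $\gamma=0$ gives the
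collisionless equation of Ref.~\cite{CW}.

Equation~(\ref{kin}) neglects Anderson localization. It is derived for a mean
field small compared with the kinetic energy, and for collisions that are rarer
than scattering on the disorder \cite{SF13a}. Even then, an atom of a large
cloud may collide many times before the cloud doubles in size, so an expansion
in $\gamma$ is not sufficient. We treat $\lambda>0$ and $\gamma\ge0$ as
arbitrary, and make two hypotheses.

\emph{(H1) Regularity.} The solution exists for all $t\ge0$. It is smooth
enough, and decays fast enough in $\rr$ and $\epsilon$, for the chain rule and
integrations by parts to hold, with no flux through $\epsilon=0$. No bound
uniform in time is assumed here.

\emph{(H2) No recondensation.} There is a constant $\Lambda$, however large,
such that $f\le\Lambda$ at all times.

The first hypothesis is the one under which the 2D law was obtained. The second
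excludes the divergence of $f$ that the Bose collision integral can produce in
a homogeneous gas \cite{EV}, and that signals the breakdown of
Eq.~(\ref{kin}). For $\gamma=0$ it holds automatically for bounded initial
data, as we show below.

We write $\int$ for an integral over $\rr$ when no variable is indicated,
$\iint$ for an integral over $\rr$ and $\epsilon$, and $\|\cdot\|_q$ for the
$L^q$ norm in $\rr$. We also introduce the moments
$M_j=\int_0^\infty d\epsilon\,\epsilon^jf$, so that $n=M_{1/2}$. For any
function $\Phi$, Eq.~(\ref{kin}) gives
\begin{equation}\label{weak}
\iint\Phi\sqrt\epsilon\,\partial_tf
=-\iint\epsilon\,\tn f\cdot\tn\Phi+\gamma\iint\Phi\,Q .
\end{equation}
With the measure
$d\sigma=\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)
\min_i\sqrt{\epsilon_i}\prod_id\epsilon_i$, the usual symmetrization reads
\begin{equation}\label{sym}
\int d\epsilon\,\Phi\,Q=\frac12\int d\sigma\,f_1f_2(1+f_3)(1+f_4)\,
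(\Phi_3+\Phi_4-\Phi_1-\Phi_2).
\end{equation}
Integrating $d\sigma$ over $\epsilon_3$ and $\epsilon_4$ gives a weight of at
most
\begin{equation}\label{kernel}
(\epsilon_1+\epsilon_2)\min(\sqrt{\epsilon_1},\sqrt{\epsilon_2})
\le\epsilon_1\sqrt{\epsilon_2}+\epsilon_2\sqrt{\epsilon_1},
\end{equation}
and hence $\int d\sigma f_1f_2\le2nM_1$.

The choices $\Phi=1$ and $\Phi=\epsilon+U$ in Eq.~(\ref{weak}) show that
\begin{equation}
N=\int n,\qquad E=\int M_{3/2}+W,\qquad W=\frac\lambda2\int n^2,
\end{equation}
has $N$ and $E$ conserved; $W$ is the interaction energy. For $\gamma=0$, take
$\Lambda=\sup f(t=0)$ and $\Phi=(f-\Lambda)_+$. Then
$\iint\sqrt\epsilon\,(f-\Lambda)_+^2$ cannot increase, which proves (H2). From
now on $C$ denotes constants that depend only on $\lambda$, $\gamma$,
$\Lambda$, $N$ and $E$.

\section{Expansion in the absence of interactions}\label{linear}

Three observables describe the cloud. They are its energy distribution, its
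mean diffusion coefficient and its mean square radius:
\begin{equation}
F_t(\epsilon)=\int\sqrt\epsilon f,\qquad
\bar D(t)=\frac1N\int d\epsilon\,D_\epsilon F_t=\frac1N\int M_1,\qquad
R^2(t)=\frac1N\int r^2n .
\end{equation}
The Cauchy-Schwarz inequality $M_1^2\le nM_{3/2}$ implies
\begin{equation}\label{Dmax}
\bar D(t)\le\sqrt{E/N}.
\end{equation}

For $\lambda=\gamma=0$, Eq.~(\ref{kin}) is a separate diffusion equation at
each energy. The distribution $F_t=F_0$ is constant, and
$R^2=R_0^2+6\bar D(0)t$. At long times the density approaches \cite{Shapiro}
\begin{equation}\label{n0}
n^{(0)}(\rr,t)=\int d\epsilon\,F_0(\epsilon)P_\epsilon(\rr,t),\qquad
P_\epsilon(\rr,t)=\frac{e^{-r^2/4D_\epsilon t}}{(4\pi D_\epsilon t)^{3/2}} .
\end{equation}
For a released BEC, Refs.~\cite{Shapiro,CS} use an inverted parabola in
momentum. In terms of $x=\sqrt{\epsilon/2}$ it is $F_0=N\rho$, with
\begin{equation}\label{TF}
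\rho(\epsilon)\,d\epsilon=\tfrac{15}{2}\,x^2(1-x^2)\,dx,\qquad0\le x\le1 .
\end{equation}
We will use this form only in section~\ref{first}.

\section{Nonlinear expansion to all orders}\label{nonlinear}

Our main result is the following. Under (H1) and (H2), for any $\lambda>0$ and
$\gamma\ge0$:
\begin{enumerate}
\item[(i)] The total number of collisions between $t=0$ and $t=\infty$ is
finite, and $\int_0^\infty W^{5/3}dt<\infty$.
\item[(ii)] $F_t$ converges weakly to a measure $F_\infty$ of total weight $N$,
which has no weight at $\epsilon=0$.
\item[(iii)] The density becomes self-similar:
\begin{equation}\label{main}
\lim_{t\to\infty}\int d^3\rr\,\Big|\,n(\rr,t)
-\int F_\infty(d\epsilon)\,P_\epsilon(\rr,t)\Big|=0 .
\end{equation}
\item[(iv)] $R^2(t)/6t$ tends to
$D_\infty=N^{-1}\int F_\infty(d\epsilon)D_\epsilon$, and
$0<D_\infty\le\sqrt{E/N}$.
\item[(v)] If $\gamma=0$, then $\bar D(t)$ is strictly increasing and
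\begin{equation}\label{lower}
D_\infty\left[D_\infty-\bar D(0)\right]\ge10^{-3}\,\frac{\lambda N}{R_0^3}.
\end{equation}
\end{enumerate}
Thus the only effect of interactions that survives at leading order in time is
the replacement of $F_0$ by $F_\infty$ in Eq.~(\ref{n0}). The next four
subsections prove these statements.

\subsection{Screening by the mean field}

An integration by parts gives, for $j>0$,
\begin{equation}\label{flux}
\int d\epsilon\,\epsilon^j\,\tn f=\nabla M_j+jM_{j-1}\nabla U .
\end{equation}
At $j=1/2$ both terms are proportional to $\nabla n$:
\begin{equation}\label{screen}
\int d\epsilon\,\sqrt\epsilon\,\tn f=K\,\nabla n,\qquad
K=1+\frac\lambda2M_{-1/2}\ge1 .
\end{equation}
The factor $K$ is the static screening factor of the local distribution, which
need not be close to equilibrium. Taking $\Phi=\sqrt\epsilon$ in
Eq.~(\ref{weak}), we obtain the exact identity
\begin{equation}\label{mono}
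N\frac{d\bar D}{dt}=\frac\lambda2\,S+\gamma\iint\sqrt\epsilon\,Q,
\qquad S=\int K|\nabla n|^2 .
\end{equation}
For $\gamma=0$ this proves that $\bar D$ is strictly increasing. Since $\bar D$
is bounded by Eq.~(\ref{Dmax}), $S$ is then integrable in time. Using a bounded
monotone quantity in this way is the idea behind the Morawetz estimates for
nonlinear waves \cite{Morawetz}.

Collisions can decrease $\bar D$, but by a limited amount. Since
$\sqrt{\epsilon_3}+\sqrt{\epsilon_4}\ge\sqrt{\epsilon_1+\epsilon_2}$, one
collision lowers $\sqrt{\epsilon_1}+\sqrt{\epsilon_2}$ by at most
$\min(\sqrt{\epsilon_1},\sqrt{\epsilon_2})$. We use Eq.~(\ref{sym}), the weight
on the left of Eq.~(\ref{kernel}), and
$(\epsilon_1+\epsilon_2)\min(\epsilon_1,\epsilon_2)\le2\epsilon_1\epsilon_2$.
The result is
\begin{equation}\label{Sbound}
\frac\lambda2\,S\le N\frac{d\bar D}{dt}+\gamma(1+\Lambda)^2\int M_1^2 .
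\end{equation}

\subsection{Number of collisions}\label{collisions}

To control the last term we need a second monotone quantity. The Bose entropy
is not suitable, because a freely diffusing cloud keeps producing it and it
grows as $\ln t$. We therefore reduce the weight of the states that are already
very dilute.

Fix $\alpha=1/24$ and a number $0<\kappa\le1$ to be chosen below. We compare
the gas with the dilute Maxwellian $b=\kappa e^{-\epsilon}$ through
\begin{equation}\label{Xi}
z=\frac f{1+f},\qquad u=\frac zb,\qquad
\Xi=\begin{cases}u^\alpha/\alpha,&u\le1,\\
\ln u+1/\alpha,&u\ge1,\end{cases}\qquad
w=u\frac{d\Xi}{du}=\min(1,u^\alpha).
\end{equation}
The truncated entropy and its production rate are
\begin{equation}
\mathcal H=W+\iint\sqrt\epsilon\int_0^f\Xi(f',\epsilon)\,df',\qquad
I=\int\mathcal I,\qquad
\mathcal I=\int d\epsilon\,\epsilon\,w\,\frac{|\tn f|^2}{f(1+f)} .
\end{equation}
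Since $z<1$, we have $0\le\Xi\le\epsilon+\ln(1/\kappa)+1/\alpha$. Hence
$0\le\mathcal H\le E+N[\ln(1/\kappa)+1/\alpha]$. We finally set
\begin{equation}
Z=\int\left(M_1^{5/3+\alpha}+M_1^2\right).
\end{equation}
In Appendix~\ref{appA} we prove three inequalities, with constants independent
of $\kappa$:
\begin{eqnarray}
\int nM_1&\le&CZ,\label{in1}\\
\frac{d\mathcal H}{dt}&\le&-\frac12I+C\kappa S+C\kappa^\alpha Z,\label{in2}\\
Z&\le&CI+CI^{2/3}S^{1/3}.\label{in3}
\end{eqnarray}
The essential point is that the terms spoiling the monotonicity of $\mathcal H$
carry a positive power of $\kappa$, which we are free to choose.

We insert Eq.~(\ref{in3}) in Eq.~(\ref{Sbound}) and use Young's inequality to
absorb the factor $S^{1/3}$. This gives
\begin{equation}\label{S2}
S\le\frac{4N}\lambda\frac{d\bar D}{dt}+CI .
\end{equation}
Equation~(\ref{in3}) also implies $Z\le C(S+I)$. Combining this with
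Eqs.~(\ref{in2}) and (\ref{S2}), we find constants $C_1$ and $C_2$, independent
of $\kappa$, such that
\begin{equation}
\frac d{dt}\left(\mathcal H-C_1\kappa^\alpha\bar D\right)
\le-\left(\frac12-C_2\kappa^\alpha\right)I .
\end{equation}
We now fix $\kappa$ so that $C_2\kappa^\alpha\le1/4$. Both $\mathcal H$ and
$\bar D$ are bounded, so $I$ is integrable in time. By Eq.~(\ref{S2}) the same
is true of $S$, and therefore of $Z$:
\begin{equation}\label{key}
\int_0^\infty(S+I+Z)\,dt\le C .
\end{equation}
No smallness of $\lambda$, $\gamma$ or the initial density has been used.

The number of collisions per unit time is proportional to
$\gamma\int d^3\rr\int d\sigma f_1f_2(1+f_3)(1+f_4)$. By Eqs.~(\ref{kernel})
and (\ref{in1}) it is at most $CZ$, so its time integral is finite. Moreover,
the H\"older inequality and the Sobolev inequality
$\|n\|_6\le C\|\nabla n\|_2$ \cite{LL} give
$\int n^2\le N^{4/5}\|n\|_6^{6/5}\le CS^{3/5}$. Thus $W^{5/3}\le CS$, which
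completes the proof of (i).

\subsection{Density profile}\label{profile}

Let $\varphi(\epsilon)$ be continuously differentiable, with compact support in
$[0,\infty)$. Equation~(\ref{weak}) gives
\begin{equation}\label{exchange}
\frac d{dt}\int d\epsilon\,\varphi F_t
=\iint\epsilon\,\varphi'\,\nabla U\cdot\tn f+\gamma\iint\varphi\,Q .
\end{equation}
The ratio $f(1+f)/w$ is bounded [Eq.~(\ref{fw})]. By the Cauchy-Schwarz
inequality, the first term is therefore at most
$C(\int d\epsilon\,\epsilon\varphi'^2)^{1/2}\sqrt{SI}$ in absolute value. The
second is at most $CZ\sup|\varphi|$. For any $t>t_0$ it follows that
\begin{equation}\label{freeze}
\left|\int d\epsilon\,\varphi\,(F_t-F_{t_0})\right|
\le C\left[\Big(\int d\epsilon\,\epsilon\,\varphi'^2\Big)^{1/2}
+\sup|\varphi|\right]\eta(t_0),\qquad
\eta(t_0)=\int_{t_0}^\infty(S+I+Z)\,dt .
\end{equation}
By Eq.~(\ref{key}), $\eta(t_0)\to0$ as $t_0\to\infty$, so $F_t$ has a weak limit
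$F_\infty$. The bound $\int d\epsilon\,\epsilon F_t\le E$ prevents atoms from
escaping to infinite energy. The limit thus has weight $N$, and
$\bar D(t)\to D_\infty$.

Atoms do not accumulate at zero energy either. The square bracket in
Eq.~(\ref{freeze}) is invariant under
$\varphi(\epsilon)\to\varphi(\epsilon/\epsilon_0)$. Choose $\varphi\ge0$ with
$\varphi(0)=1$, and let first $t\to\infty$ and then $\epsilon_0\to0$. Since
$F_{t_0}$ is an integrable function, we obtain
$F_\infty(\{0\})\le C\eta(t_0)$ for every $t_0$. This proves (ii), and shows
that $D_\infty>0$.

The same bound (\ref{key}) controls the spatial profile. Let $\varphi$ now be
smooth with compact support in $(0,\infty)$, and let
$n_\varphi=\int d\epsilon\,\varphi\sqrt\epsilon f$. In Appendix~\ref{appB} we
show that, uniformly in $t>t_0$,
\begin{equation}\label{duhamel}
\Big\|\,n_\varphi(t)-\int d\epsilon\,\varphi\,
P_\epsilon(t-t_0)*\sqrt\epsilon f(t_0)\Big\|_1\le C_\varphi\sqrt{\eta(t_0)},
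\end{equation}
where $*$ is the convolution in space and $C_\varphi$ also depends on $\varphi$.
In other words, the evolution after a late time $t_0$ is linear up to a small
error that does not grow.

Equation~(\ref{main}) follows by taking three limits.
\begin{enumerate}
\item Let $t\to\infty$ at fixed $t_0$. By linear diffusion, the integral in
Eq.~(\ref{duhamel}) differs from
$\int d\epsilon\,\varphi F_{t_0}P_\epsilon(t)$ by a term that vanishes in
$L^1$.
\item Let $t_0\to\infty$. The $L^1$ distance between
$\int d\epsilon\,\varphi F_{t_0}P_\epsilon(t)$ and
$\int F_\infty(d\epsilon)\varphi P_\epsilon(t)$ does not depend on $t$, by
scaling. It tends to zero by (ii) and dominated convergence.
\item Let $\varphi$ increase to $1$ on $(0,\infty)$. The number of atoms left
out tends, at long times, to $\int F_\infty(d\epsilon)(1-\varphi)$, which
becomes arbitrarily small by (ii).
\end{enumerate}
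This proves (iii).

\subsection{Diffusion coefficient}\label{coefficient}

Taking $\Phi=r^2$ in Eq.~(\ref{weak}) and using Eq.~(\ref{flux}) with $j=1$, we
find
\begin{equation}
\frac{dR^2}{dt}=6\bar D-\frac2N\int M_0\,\rr\cdot\nabla U .
\end{equation}
Since $M_0^2\le nM_{-1/2}$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{virial}
\left|\frac{dR^2}{dt}-6\bar D\right|\le2R\sqrt Y,\qquad
Y=\frac1N\int M_{-1/2}|\nabla U|^2\le\frac{2\lambda S}N .
\end{equation}
Let $D_*=\sup_t\bar D$. Then $dR/dt\le3D_*/R+\sqrt Y$. Comparing
$R-\int_0^t\sqrt Y$ with the solution of $dR/dt=3D_*/R$ yields
\begin{equation}\label{Rbound}
R(t)\le\sqrt{R_0^2+6D_*t}+\int_0^t\sqrt Y\,dt' .
\end{equation}
Because $Y$ is integrable in time, $\int_0^t\sqrt Y\,dt'=o(\sqrt t)$. Hence
$R=O(\sqrt t)$, and the right-hand side of the first inequality in
Eq.~(\ref{virial}) has a time integral $o(t)$. This proves (iv).

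For $\gamma=0$ we have $D_*=D_\infty$, and Eq.~(\ref{mono}) reads
\begin{equation}\label{mono2}
\frac{d\bar D}{dt}=\frac\lambda{2N}\int|\nabla n|^2+\frac Y4 .
\end{equation}
In particular $\int_0^\infty Y\,dt\le4D_\infty$. Equation~(\ref{Rbound}) then
gives $R\le k\sqrt{R_0^2+6D_\infty t}$, with $k=1+\sqrt{2/3}$. On the other
hand, a cloud of given radius cannot be arbitrarily flat
(Appendix~\ref{appC}):
\begin{equation}\label{flat}
\int|\nabla n|^2\ge c_*\frac{N^2}{R^5},\qquad c_*=\frac{35}{18\sqrt3\,\pi}.
\end{equation}
We insert these two bounds in Eq.~(\ref{mono2}) and integrate over time:
\begin{equation}
D_\infty-\bar D(0)\ge\frac{c_*\lambda N}{2k^5}
\int_0^\infty\frac{dt}{(R_0^2+6D_\infty t)^{5/2}}
=\frac{c_*}{18k^5}\,\frac{\lambda N}{D_\infty R_0^3}.
\end{equation}
Since $c_*/18k^5>10^{-3}$, this proves (v).

Two consequences are worth noting. First, let $\bar\epsilon_0$ be the initial
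kinetic energy per atom, $n_0$ the initial density, and
$\bar n_0=N^{-1}\int n_0^2$. For $\gamma=0$,
\begin{equation}\label{two}
\max\left[\bar D(0)^2,\;10^{-3}\frac{\lambda N}{R_0^3}\right]
\le D_\infty^2\le\bar\epsilon_0+\frac{\lambda\bar n_0}2 .
\end{equation}
For a given initial cloud, the collisionless equation therefore gives
$D_\infty$ of order $\sqrt g$ at strong coupling. Second, for $\gamma=0$ the
mean free path enters Eq.~(\ref{kin}) only through the unit of time. For a
given initial cloud, $F_\infty$ and $D_\infty/D_\mu$ are then independent of
the disorder strength, to all orders in $g$.

\subsection{Weak interactions}\label{first}

We now calculate the term of order $g$ in $F_\infty$. This subsection uses
ordinary perturbation theory, and we do not estimate the remainder. Collisions
are of order $g^2$ and drop out. We take the initial state
$\sqrt\epsilon f=n_0(\rr)\rho(\epsilon)$ with $\int d\epsilon\,\rho=1$.

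To first order, the right-hand side of Eq.~(\ref{exchange}) can be evaluated on
the linear solution $\rho(\epsilon)n_\epsilon$, where
$n_\epsilon=P_\epsilon(t)*n_0$. In Fourier space one finds at once
\begin{equation}
\int_0^\infty dt\int\nabla n_\epsilon\cdot\nabla n_{\epsilon'}
=\frac{N\bar n_0}{D_\epsilon+D_{\epsilon'}} .
\end{equation}
Therefore
$\int F_\infty(d\epsilon)\varphi
=N\int d\epsilon\,\rho\,(\varphi+\varphi'\Delta)$ to first order, where
\begin{equation}\label{shift}
\Delta(\epsilon)=\lambda\bar n_0\int d\epsilon'\,\rho(\epsilon')\,
\frac{D_\epsilon}{D_\epsilon+D_{\epsilon'}}
\end{equation}
is the mean energy gained by an atom of initial energy $\epsilon$. Two groups
of atoms thus share their mutual interaction energy in proportion to their
diffusion coefficients. The average of $\Delta$ is $\lambda\bar n_0/2=W(0)/N$,
as energy conservation requires.

A uniform renormalization of $D_\epsilon$ would require
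$\Delta\propto\epsilon$, which Eq.~(\ref{shift}) does not satisfy. The shape of
the profile therefore changes. To quantify this we take the distribution
(\ref{TF}) and define $\beta=\lambda\bar n_0/2$, that is,
$\beta=g\bar n_0/\mu$ in physical units. One effective diffusion coefficient,
$D_\infty$, is set by the radius. Another, $D_{\rm eff}$, is set as in
Ref.~\cite{CS} by writing the central value of the asymptotic profile as a
constant times $(D_{\rm eff}t)^{-3/2}$. Their relative changes are
(Appendix~\ref{appC})
\begin{eqnarray}
\frac{\delta D_\infty}{D_\infty}&=&\frac{48\ln2-19}{21}\,\beta
\simeq0.68\,\beta,\label{c1}\\
\frac{\delta D_{\rm eff}}{D_{\rm eff}}&=&
\left[\frac{14}{13}\Big(\frac\pi2+\ln2\Big)+\frac{259}{624}\right]\beta
\simeq2.85\,\beta .\label{c2}
\end{eqnarray}
They differ by a factor of about four, because the center of the cloud is
dominated by slow atoms.

The sign of the correction and the law $t^{-3/2}$ agree with Ref.~\cite{CS}.
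Its magnitude does not. That work finds the parameter
$p=aN/\ell\sqrt{k_\mu\ell}$ (physical units) for a point source cut off at the
scale $\ell$. Extrapolating our result to $R_0\sim\ell$ gives instead
$\beta\sim p\,(k_\mu\ell)^{-3/2}$. A likely reason is that Ref.~\cite{CS}
retains a single diagram, whereas several are needed to conserve the number of
atoms \cite{CW}.

\section{Conclusion}

We have established the long-time law of the 3D diffusive kinetic equation for
an arbitrary repulsive mean field and an arbitrary collision strength. A
regular solution either develops unbounded occupation numbers, or undergoes
finitely many collisions and ends up diffusing like an ideal gas with a frozen
energy distribution. The first alternative cannot occur without collisions. In
that case repulsion increases the mean diffusion coefficient at every instant,
and Eqs.~(\ref{lower}) and (\ref{two}) bound its final value at all couplings.
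The sign of the interaction matters: for $\lambda<0$ and $E<0$, energy
conservation gives $|W|\ge|E|$ at all times, so statement (i) fails.

These results concern Eq.~(\ref{kin}), and apply to an experiment at times when
localization can still be neglected \cite{Skipetrov,CS}. We have not proved the
existence of regular solutions, nor (H2) for $\gamma>0$. The convergence
(\ref{main}) is in the integrated sense and comes without a rate. Finally, we
obtain only the inequality $\int F_\infty(d\epsilon)\,\epsilon\le E$ in
general. It becomes an equality if some energy moment of $F_t$ higher than the
first stays bounded, because $W$ then has a limit, which must vanish by (i).
Removing these restrictions would be the natural next step.

\appendix

\section{}\label{appA}

Here we prove Eqs.~(\ref{in1})--(\ref{in3}). All constants are independent of
$\kappa\le1$.

\emph{Elementary bounds.} Splitting the energy integral at $\epsilon_0$ gives
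$n\le\frac23\Lambda\epsilon_0^{3/2}+\epsilon_0^{-1/2}M_1$. With
$\epsilon_0=M_1^{1/2}$ this is $n\le CM_1^{3/4}$. For $\alpha=1/24$ we have
$7/4-\alpha=5/3+\alpha$, so the exponents $7/4$, $7/4-\alpha$ and $2-\alpha$
all lie between $5/3+\alpha$ and $2$. Hence
\begin{equation}\label{elem}
\int nM_1\le CZ,\qquad\int(n+M_1)M_1^{1-\alpha}\le CZ .
\end{equation}
The first inequality is Eq.~(\ref{in1}). Next, $1/w\le1+u^{-\alpha}$ and
$f\le\Lambda$ give
\begin{equation}\label{fw}
\frac{f(1+f)}w\le C\left(f+f^{1-\alpha}e^{-\alpha\epsilon}\right)\le C .
\end{equation}
Where $u<1$ we have more precisely
\begin{equation}\label{fw2}
\frac{f(1+f)}w=(1+f)^2\,b\,u^{1-\alpha}\le C\kappa e^{-\epsilon}.
\end{equation}

\emph{Transport part of Eq.~(\ref{in2}).} We have
$d\mathcal H/dt=\iint(\Xi+U)\sqrt\epsilon\,\partial_tf$. Since
$\tn\epsilon=-\nabla U$,
\begin{equation}
\tn(\Xi+U)=w\,\frac{\tn f}{f(1+f)}+(1-w)\nabla U .
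\end{equation}
Equation~(\ref{weak}) then gives
\begin{equation}\label{dH}
\frac{d\mathcal H}{dt}=-I-\iint\epsilon\,(1-w)\,\tn f\cdot\nabla U
+\gamma\iint\Xi\,Q .
\end{equation}
The second term involves only the region $u<1$. By Young's inequality and
Eq.~(\ref{fw2}), it is at most
\begin{equation}\label{transport}
\frac I2+\frac12\iint_{u<1}\epsilon\,\frac{f(1+f)}w\,|\nabla U|^2
\le\frac I2+C\kappa S .
\end{equation}

\emph{Collision part of Eq.~(\ref{in2}).} Let
$\Pi=\prod_{i=1}^4(1+f_i)\le(1+\Lambda)^4$ and
$X=\Xi_1+\Xi_2-\Xi_3-\Xi_4$. Using the symmetry that exchanges the pairs
$(1,2)$ and $(3,4)$, we write Eq.~(\ref{sym}) as
\begin{equation}
\int d\epsilon\,\Xi\,Q=\frac12\int_{z_3z_4>z_1z_2}d\sigma\,\Pi\,
(z_3z_4-z_1z_2)\,X .
\end{equation}
Energy conservation gives $b_1b_2=b_3b_4$, so $u_3u_4>u_1u_2$ in this domain.
By symmetry we may assume $u_1\ge u_2$. We claim that
\begin{equation}\label{claim}
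X\le\frac2\alpha\left(\frac{u_1}{u_3u_4}\right)^\alpha .
\end{equation}
Indeed, $\Xi\ge0$ and $\Xi\ge\ln u+1/\alpha$ for all $u$, while
$\Xi\le1/\alpha$ for $u\le1$. There are three cases.
\begin{enumerate}
\item If $u_2\ge1$, then $X\le\ln(u_1u_2/u_3u_4)<0$.
\item If $u_1\ge1>u_2$, then
$X\le\ln(u_1/u_3u_4)\le\alpha^{-1}(u_1/u_3u_4)^\alpha$.
\item If $u_1<1$, then $X\le-\ln(u_3u_4)$, so $X>0$ requires $u_3u_4<1$. In
that case $X\le\Xi_1+\Xi_2\le2u_1^\alpha/\alpha$, which implies
Eq.~(\ref{claim}).
\end{enumerate}
Now $z_3z_4(u_1/u_3u_4)^\alpha=(z_3z_4)^{1-\alpha}(z_1b_2)^\alpha$, and
$z\le f$. H\"older's inequality and Eq.~(\ref{kernel}) give
\begin{eqnarray}
\int d\epsilon\,\Xi\,Q&\le&C\Big(\int d\sigma f_3f_4\Big)^{1-\alpha}
\Big(\int d\sigma f_1b_2\Big)^\alpha\nonumber\\
&\le&C(nM_1)^{1-\alpha}\left[\kappa(n+M_1)\right]^\alpha
\le C\kappa^\alpha(n+M_1)M_1^{1-\alpha}.
\end{eqnarray}
Together with Eqs.~(\ref{elem}), (\ref{dH}) and (\ref{transport}), this proves
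Eq.~(\ref{in2}).

\emph{Proof of Eq.~(\ref{in3}).} Let $\omega(y)=y+y^{1-\alpha}$. For $j=1/2$
and $j=1$, the Cauchy-Schwarz inequality, Eq.~(\ref{fw}) and H\"older's
inequality give
\begin{equation}\label{CSj}
\Big|\int d\epsilon\,\epsilon^j\,\tn f\Big|^2
\le\mathcal I\int d\epsilon\,\epsilon^{2j-1}\frac{f(1+f)}w
\le C\,\mathcal I\,\omega(M_{2j-1}).
\end{equation}
With $j=1/2$ and the screening identity (\ref{screen}), this reads
$K^2|\nabla n|^2\le C\mathcal I\,\omega(M_0)$. H\"older's inequality also gives
$M_0^3\le M_{-1/2}^2M_1\le CK^2M_1$. Since $K\ge1$,
\begin{equation}
M_0^2|\nabla U|^2\le C\mathcal I\,\frac{M_0^3+M_0^{3-\alpha}}{K^2}
\le C\mathcal I\left(M_1+M_1^{1-\alpha/3}\right)\le C\mathcal I\,\omega(M_1).
\end{equation}
Equations~(\ref{flux}) and (\ref{CSj}) with $j=1$ then yield
$|\nabla M_1|^2\le C\mathcal I\,\omega(M_1)$.

The function $\Omega=\int_0^{M_1}dy/\sqrt{\omega(y)}$ thus satisfies
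$\int|\nabla\Omega|^2\le CI$. It also satisfies
$\Omega^2\ge M_1^2/\omega(M_1)\ge\chi/2$, where
$\chi=\min(M_1,M_1^{1+\alpha})$. The Sobolev inequality for $\Omega$ gives
\begin{equation}
\|\chi\|_3\le CI .
\end{equation}
Where $M_1\le1$, the integrand of $Z$ is at most $2M_1^{2/3}\chi$. This region
contributes at most $2\|M_1\|_1^{2/3}\|\chi\|_3\le CI$, by Eq.~(\ref{Dmax}).
Where $M_1>1$, we have $\chi=M_1$ and $M_1^2\le nM_{3/2}$, so the integrand is
at most $2M_1^2\le2(\chi\,n\,M_{3/2})^{2/3}$. H\"older's inequality with
exponents $9/2$, $9$ and $3/2$ bounds this contribution by
\begin{equation}
2\,\|\chi\|_3^{2/3}\,\|n\|_6^{2/3}\,E^{2/3}\le CI^{2/3}S^{1/3}.
\end{equation}
This proves Eq.~(\ref{in3}).

\section{}\label{appB}

Here we prove Eq.~(\ref{duhamel}). In this appendix the constants may depend on
$\varphi$, but not on $t_0$ or $t$. Let $\xi(\epsilon)\ge0$ be a smooth cutoff
with compact support in $(0,\infty)$, equal to $1$ on the support of $\varphi$.

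Consider a function $\Phi(\rr,\epsilon,t')$ that vanishes outside the support
of $\xi$, with $|\Phi|+|\partial_\epsilon\Phi|\le C$. In Eq.~(\ref{weak}) we
write $\tn\Phi=\nabla\Phi-\nabla U\,\partial_\epsilon\Phi$ and integrate the
term containing $\nabla\Phi$ by parts. The other term and the collision term
are bounded as in section~\ref{profile}. We obtain
\begin{equation}\label{dual}
\frac d{dt'}\iint\Phi\sqrt\epsilon f
=\iint\sqrt\epsilon f\,(\partial_{t'}+D_\epsilon\nabla^2)\Phi
-\iint f\,\nabla U\cdot\partial_\epsilon(\epsilon\nabla\Phi)+O(S+I+Z).
\end{equation}

Let $h(\rr)$ be smooth with bounded derivatives, and $|h|\le1$. For
$t_0\le t'<t$, set $\tau=t-t'$ and $\theta=D_\epsilon\tau$, and define the
tensors
\begin{equation}
h_k=\theta^{k/2}\,\nabla^{\otimes k}\left[P_\epsilon(\tau)*h\right].
\end{equation}
They are bounded by constants that depend only on $k$. Direct differentiation
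gives
\begin{equation}\label{rules}
\nabla h_k=\frac{h_{k+1}}{\sqrt\theta},\qquad
2\epsilon\,\partial_\epsilon h_k=\frac k2h_k+{\rm tr}\,h_{k+2},\qquad
(\partial_{t'}+D_\epsilon\nabla^2)|h_k|^2=\frac{2|h_{k+1}|^2-k|h_k|^2}\tau,
\end{equation}
where the trace acts on two indices. We put
$\Gamma^2=|h_1|^2+|h_2|^2+|h_3|^2$ and
\begin{equation}
G=\int_{t_0}^tdt'\iint\sqrt\epsilon f\,\xi^2\,\frac{\Gamma^2}\tau .
\end{equation}
This quantity is finite because $h$ is smooth. We first show that it is bounded
independently of $h$, $t_0$ and $t$.

In the spirit of Bernstein's method for gradient bounds \cite{LSU}, we use the
auxiliary function $\Psi=\xi^2(h_0^2+|h_1|^2+\frac12|h_2|^2)$. By
Eq.~(\ref{rules}),
\begin{equation}
(\partial_{t'}+D_\epsilon\nabla^2)\Psi=\xi^2\,\frac{\Gamma^2}\tau,\qquad
|\partial_\epsilon(\epsilon\nabla\Psi)|\le C\,\xi\,\frac\Gamma{\sqrt\tau}.
\end{equation}
To check the inequality, note that $\sqrt\theta\,\nabla\Psi$ is a sum of
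contractions of $h_0h_1$, $h_1h_2$ and $h_2h_3$. The derivative
$\partial_\epsilon$ raises at most one index by two, so every term keeps a
factor $h_1$, $h_2$ or $h_3$, and the other factor is bounded.

On the support of $\xi$ we have $\int d\epsilon\,f\le CM_{-1/2}\le CK$. The
Cauchy-Schwarz inequality then gives
\begin{equation}\label{cross}
\int_{t_0}^tdt'\iint f\,|\nabla U|\,\xi\,\frac\Gamma{\sqrt\tau}
\le C\sqrt{\eta(t_0)\,G}.
\end{equation}
Integrating Eq.~(\ref{dual}) with $\Phi=\Psi$ from $t_0$ to $t$, we find
$G\le CN+C\sqrt{\eta(t_0)G}+C\eta(t_0)$. Since $\eta\le C$, this implies
$G\le C$.

We now take $\Phi=\varphi h_0$. The first term on the right of
Eq.~(\ref{dual}) vanishes, and Eq.~(\ref{rules}) again gives
$|\partial_\epsilon(\epsilon\nabla\Phi)|\le C\xi\Gamma/\sqrt\tau$. Using
Eq.~(\ref{cross}) and $G\le C$, we obtain
\begin{equation}
\left|\int h\,\Big[n_\varphi(t)-\int d\epsilon\,\varphi\,
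P_\epsilon(t-t_0)*\sqrt\epsilon f(t_0)\Big]\right|\le C\sqrt{\eta(t_0)} .
\end{equation}
The supremum over $h$ is Eq.~(\ref{duhamel}).

\section{}\label{appC}

\emph{Proof of Eq.~(\ref{flat}).} By scaling we may assume $R^2=1/3$. The
function $n_*=(1-r^2)_+^2$ is continuously differentiable. It satisfies
$-\nabla^2n_*\ge12-20r^2$ almost everywhere, with equality for $r<1$, and
$\int|\nabla n_*|^2=512\pi/315$. Hence
\begin{equation}
\int\nabla n\cdot\nabla n_*\ge\int n\,(12-20r^2)=\frac{16N}3 .
\end{equation}
The Cauchy-Schwarz inequality gives $\int|\nabla n|^2\ge35N^2/2\pi$. Restoring
the scale multiplies the right-hand side by $(\sqrt3R)^{-5}$, which is
Eq.~(\ref{flat}).

\emph{Derivation of Eqs.~(\ref{c1}) and (\ref{c2}).} Let
$\langle\cdot\rangle$ denote the average over $x$ and $x'$, each with the
weight (\ref{TF}). Since $D_\epsilon=\sqrt2\,x$, Eq.~(\ref{shift}) gives
\begin{equation}
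\delta\langle x^j\rangle=\frac{j\beta}2
\left\langle\frac{x^{j-1}}{x+x'}\right\rangle .
\end{equation}
We have $D_\infty\propto\langle x\rangle=5/8$ and
$D_{\rm eff}^{-3/2}\propto\langle x^{-3/2}\rangle=20/7$ at order zero. Splitting
the unit square along its diagonal gives
\begin{equation}
\int_0^1\!\!\int_0^1\frac{x^i\,x'^{\,j}}{x+x'}\,dx\,dx'
=\frac{c_i+c_j}{i+j+1},\qquad c_j=\int_0^1\frac{y^j\,dy}{1+y},
\end{equation}
with $c_{-1/2}=\pi/2$, $c_{3/2}=\pi/2-4/3$, $c_2=\ln2-1/2$ and
$c_4=\ln2-7/12$. Therefore
\begin{eqnarray}
J_1&=&\left\langle\frac1{x+x'}\right\rangle
=\frac{225}4\left[\frac{4c_2}{35}-\frac{4c_4}{63}\right]
=\frac5{84}\,(48\ln2-19),\\
J_2&=&\left\langle\frac{x^{-5/2}}{x+x'}\right\rangle
=\frac{225}4\left[\frac{8(c_{-1/2}+c_2)}{45}-\frac{8(c_{3/2}+c_4)}{117}\right]
=\frac{80}{13}\Big(\frac\pi2+\ln2\Big)+\frac{185}{78}.
\end{eqnarray}
Finally $\delta D_\infty/D_\infty=\frac45J_1\beta$ and
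$\delta D_{\rm eff}/D_{\rm eff}=\frac7{40}J_2\beta$, which are
Eqs.~(\ref{c1}) and (\ref{c2}).

\end{document}
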